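\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\RR{\mathbb{R}}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\Hess{\operatorname{Hess}}

\begin{document}

\title[Equilibria of point charges]{Equilibria of point charges:\\ the optimal bound for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabrielov, Novikov and Shapiro bounded the number of equilibria of the potential $\sum\zeta_i|x-a_i|^{-2\al}$ of $l$ point charges by $4^{l^2}(3l)^{2l}$, and found this number for large $\al$ when the configuration is generic and the charges have one sign. We remove the genericity assumption, and obtain the optimal bound $2^l-l-1$ for every configuration of one sign and all large $\al$. We also find the exact count for generic charges of both signs, where a second family of equilibria appears far from the charges. Finally, we show that the bound $2^l-l-1$ is not uniform: $3k+2$ equal charges can have $10^k$ nondegenerate equilibria.
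\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Place nonzero charges $\zeta_1,\dots,\zeta_l$ at distinct points $a_1,\dots,a_l\in\RR^n$, called sites. For $\al>0$ their potential is
\begin{equation}\label{pot}
V_\al(x)=\sum_{i=1}^l\frac{\zeta_i}{\rho_i^{\al}},\qquad \rho_i=|x-a_i|^2 .
\end{equation}
The Newtonian potential in $\RR^n$ corresponds to $\al=(n-2)/2$. The problem of estimating the number of critical points of $V_\al$, that is, of equilibria, originates with Maxwell \cite[\S113]{Max}. A configuration is \textbf{nondegenerate} if all its critical points are. We write $N_l(n,\al)$ for the largest number of critical points of a nondegenerate configuration of $l$ charges in $\RR^n$.

Our starting point is the following pair of results.

\begin{theorem}[Gabrielov--Novikov--Shapiro \cite{GNS}]\label{th:GNS}
a) For all $n$ and $\al$ one has $N_l(n,\al)\le 4^{l^2}(3l)^{2l}$.

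b) For a generic configuration of charges of one sign and all large $\al$, the critical points of $V_\al$ correspond bijectively to those Voronoi cells of positive codimension which meet the convex hull of their nearest sites.
\end{theorem}

The threshold for $\al$ in part b) depends on the configuration, so one cannot pass to the limit in it. It therefore gives nothing for a square, a cube, a piece of a lattice, or any other nongeneric configuration. Our first result replaces the bound of part a) by the optimal one for all configurations of one sign, once the exponent is large.

\begin{theorem}\label{th:bound}
For every configuration of $l\ge2$ charges of one sign, in any dimension, there is $\al_0$ such that for $\al\ge\al_0$ all critical points of $V_\al$ are nondegenerate and their number is at most
\begin{equation}\label{opt}
2^l-l-1 .
\end{equation}
Equality holds for charges at the vertices of a regular simplex.
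\end{theorem}

\noindent{\it Remark.} For charges of one sign all equilibria lie in the affine span of the sites. Hence \eqref{opt} also bounds the number of Newtonian equilibria of a fixed configuration of one sign in all sufficiently high dimensions.

\medskip
For $l=2$ and $l=3$ the number \eqref{opt} equals $1$ and $4$, and it bounds the number of equilibria of positive charges for \emph{every} $\al>0$; see \cite{MC} for $l=3$. The natural guess is thus that \eqref{opt} is the optimal form of Theorem~\ref{th:GNS}.a. Our second result disproves this by an exponential margin. It shows that neither restriction in Theorem~\ref{th:bound} can be dropped, and that exponential growth occurs for each fixed exponent.

\begin{theorem}\label{th:lower}
a) Let $l=3k+2$. For every sufficiently large $\al$ there is a configuration of $l$ unit charges in $\RR^{l-1}$ with at least $10^k$ nondegenerate critical points.

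b) Let $l=3k+2$. There is a fixed configuration of $l$ charges in $\RR^{l-1}$, exactly one of them negative, which has at least $10^k$ nondegenerate critical points for all large $\al$.

c) For every $\al>0$ and every even $l\ge4$ with $l\ne2\al+3$ one has $N_l(l-1,\al)\ge2^{l-2}$.
\end{theorem}

\noindent{\it Remark.} Here $10^{1/3}=2.154\ldots$, and $10^k>2^l$ as soon as $l=3k+2\ge23$. So equal charges can have exponentially more equilibria than there are subsets of charges.

\medskip
We stress that we do not lower the bound of Theorem~\ref{th:GNS}.a uniformly in $\al$. In particular, we obtain no new upper bound for Coulomb charges in $\RR^3$.

\subsection{Voronoi diagrams and the exact count}

For $p\in\RR^n$ let $I(p)$ be the set of indices of the sites nearest to $p$. The Voronoi cells are the sets on which $I(p)$ is constant. As in \cite{GNS}, we allow the potential to be restricted to an affine subspace $L\subseteq\RR^n$. Let $c_i$ be the orthogonal projection of $a_i$ to $L$.

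\begin{definition}
A point $p\in L$ which is not a site is a \textbf{center} if it lies in the relative interior of the convex hull $P(p)$ of the points $c_i$, $i\in I(p)$.
\end{definition}

\begin{theorem}\label{th:one}
Take any configuration of positive charges and any affine subspace $L$. For all large $\al$ the critical points of $V_\al|_L$ are nondegenerate and correspond bijectively to the centers. The critical point corresponding to $p$ lies at distance $O(1/\al)$ from $p$ and has Morse index $\dim L-\dim P(p)$.
\end{theorem}

\noindent{\it Example.} Whatever the values of the positive charges, for large $\al$ a square has $5$ equilibria and a cube has $19$. A right triangle has $2$. The midpoint $p$ of its hypotenuse lies on the boundary of $P(p)$ and contributes nothing.

\medskip
Remark 2 in \cite[\S3]{GNS} asks what happens for charges of both signs, and suggests that the answer is again governed by the Voronoi diagram. This turns out to be true only in a bounded region. Far from the sites the relevant object is the exponential sum
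$$E(y)=\sum_{i=1}^l\zeta_ie^{\<a_i,y\>},\qquad y\in\RR^n .$$
Consider the system
\begin{equation}\label{far}
E(y)=0,\qquad \nabla E(y)=\mu y,\qquad (y,\mu)\in\RR^n\times\RR ,
\end{equation}
which describes the normals from the origin to the hypersurface $E=0$.

Call a configuration of $l\ge n+1$ charges \textbf{general} if
\begin{enumerate}
\item any $n+1$ sites are affinely independent, and no $n+2$ lie on a sphere;
\item the circumcenter of each simplex spanned by sites, taken in the affine span of that simplex, has nonzero barycentric coordinates;
\item the total charge is nonzero, and all solutions of \eqref{far} are nondegenerate.
\end{enumerate}
Conditions (1) and (2) hold for almost all sites. Given (1), the left-hand sides $E$ and $\nabla E-\mu y$ form a submersion in the variables $\zeta_i$, so by Sard's theorem (3) holds for almost all charges.

A point $p$ which is not a site is a \textbf{signed center} if $p=\sum_{i\in I(p)}\lambda_ia_i$, where $\sum\lambda_i=1$ and the numbers $\lambda_i\zeta_i$ are all positive or all negative.

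\begin{theorem}\label{th:both}
For a general configuration the system \eqref{far} has finitely many solutions. For all large $\al$ the critical points of $V_\al$ are nondegenerate and consist of
\begin{itemize}
\item[a)] one point $p+O(1/\al)$ for each signed center $p$;
\item[b)] one point $2\al\,y/|y|^2+o(\al)$ for each solution $(y,\mu)$ of \eqref{far}.
\end{itemize}
\end{theorem}

\noindent{\it Remark.} A real zero of $E$ nearest to the origin solves \eqref{far} with a suitable $\mu$. So the second family is present exactly when $E$ has a real zero. This happens, for instance, when two vertices of the convex hull of the sites carry charges of opposite signs.

\subsubsection*{Existing literature}
The generic case of Theorem~\ref{th:one}, including the scale $1/\al$ and the version for a subspace, is due to \cite{GNS}. It already gives the count for the regular simplex. That paper also conjectured that the Voronoi count is an upper bound for finite $\al$. Counterexamples were found by Edelsbrunner, Fillmore and Oliveira \cite{EFO} and by Duan \cite{Du}. Theorem~\ref{th:lower}.a shows that even the total number of Voronoi cells can be exceeded by an exponential factor.

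For three positive charges the bound $12$ of \cite{GNS} was lowered to $6$ in \cite{GNNS} and to the sharp value $4$ in \cite{MC}. When $2\al$ is an integer, algebraic methods apply, see \cite{Zo,EFO}. Enciso and Peralta-Salas \cite{EP} proved that $l$ Coulomb charges of one sign in $\RR^3$ have at most $2^{l-4}(l-1)(9l^2+9l+10)$ equilibria. Maxwell's own bound $(l-1)^2$ was disproved by Arathoon, Ball and Kvalheim \cite{ABK}, who found five charges with at least $24$ equilibria. This is still below the value $26$ of \eqref{opt}. Like theirs, our examples come from unfolding a symmetric degenerate equilibrium. Extracting extra solutions from a symmetric pair of terms is also familiar from Haas's counterexample to Kushnirenko's conjecture \cite{Ha}.

The proofs are given in \S\ref{sec:proofs}. Some comments and open questions are collected in \S\ref{sec:rems}.

\section{Proofs}\label{sec:proofs}

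Throughout, $\beta=\al+1$ and $u_i=\zeta_i\rho_i^{-\beta}$, so that
\begin{equation}\label{grad}
\nabla V_\al=2\al\sum_{i=1}^lu_i\,(a_i-x).
\end{equation}
We repeatedly use the \emph{persistence} of nondegenerate zeros. Suppose that $F_\beta\to F$ in $C^1$ on compact sets and that $y^*$ is a nondegenerate zero of $F$. Then $y^*$ has a neighborhood containing exactly one zero of $F_\beta$ for large $\beta$; this zero is nondegenerate and tends to $y^*$. The rescaled potentials and fields below extend holomorphically and converge uniformly on compact subsets of the complex space. Their derivatives therefore converge as well.

We also note that, for charges of any signs, critical points cannot tend to a site as $\beta\to\infty$. Indeed, suppose $x\to a_1$. For any fixed $\delta>0$ the first term of the sum in \eqref{grad} eventually has length at least $|\zeta_1|\delta^{1-2\beta}$, while the other terms are bounded by $C^\beta$ for a fixed $C$. The same applies to $V_\al|_L$ if $a_1\in L$.

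\subsection{Proof of Theorems \ref{th:one} and \ref{th:bound}}

A point $x\in L$ is critical for $V_\al|_L$ if and only if
\begin{equation}\label{bary}
x=\sum_{i=1}^lw_ic_i,\qquad w_i=\frac{u_i}{u_1+\dots+u_l}>0 .
\end{equation}
In particular, all critical points lie in a fixed compact set.

\subsubsection{Limits of critical points}
The following lemma takes the place of the genericity assumption.

\begin{lemma}\label{lm:limit}
Let $\beta\to\infty$ along a sequence, and let $x=x_\beta$ be critical points of $V_\al|_L$ converging to $p$. Then $p$ is a center and $|x-p|=O(1/\beta)$.
\end{lemma}

\begin{proof}
We know that $p$ is not a site. Take $p$ as the origin, put $I=I(p)$, and let $R>0$ be the distance from $p$ to its nearest sites. The letter $C$ denotes positive constants independent of $\beta$, and $\beta$ is assumed large. For $i\in I$,
\begin{equation}\label{rho}
\rho_i=R^2+|x|^2-2\<c_i,x\>.
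\end{equation}
Set
$$m=\max_{i\in I}\<c_i,x\>,\qquad d_i=m-\<c_i,x\>\quad(i\in I),\qquad \ep=\sum_{j\notin I}w_j .$$
An index $i_0$ at which the maximum is attained gives the smallest of all the $\rho_j$. Hence $w_{i_0}\ge1/C$. Since $\rho_i/\rho_{i_0}=1+2d_i/\rho_{i_0}$ and $d_i\to0$, we get
\begin{equation}\label{weights}
C^{-1}e^{-C\beta d_i}\le w_i\le Ce^{-\beta d_i/C}\quad(i\in I),\qquad \ep\le e^{-\beta/C}.
\end{equation}
It follows that $\ep=o(w_i)$ and $w_id_i\le C/\beta$ for each $i\in I$. Taking the scalar product of \eqref{bary} with $x$, we obtain
\begin{equation}\label{first}
|x|^2\ge m-\sum_{i\in I}w_id_i-C\ep\ge m-\frac C\beta .
\end{equation}

We claim that, in the other direction,
\begin{equation}\label{second}
|x|\le C(m+\ep).
\end{equation}
Passing to the limit in \eqref{bary} shows that $0\in P(p)$. Let $F$ be the face of $P(p)$ which contains $0$ in its relative interior, and let $J=\{i\in I:c_i\in F\}$. Write $x=x'+x''$, where $x'$ lies in the linear span of $F$ and $x''$ is orthogonal to it. The face $F$ contains a neighborhood of $0$ in its span, so $m\ge0$ and $|x'|\le Cm$. If $J=I$, then $|x''|\le C\ep$ by \eqref{bary}, and \eqref{second} follows.

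Otherwise put $W=\sum_{i\in I\setminus J}w_i$, so that $\ep=o(W)$. There is a linear function which vanishes on $F$ and is positive at all $c_i$ with $i\in I\setminus J$. Applying it to \eqref{bary} gives $W\le C|x''|$. Moreover, $\<c_i,x''\>=\<c_i,x\>-\<c_i,x'\>\le Cm$ for $i\in I$. The scalar product of \eqref{bary} with $x''$ now gives
$$|x''|^2\le CWm+C\ep|x''|\le Cm|x''|+o(|x''|^2).$$
Thus $|x''|\le Cm$, and \eqref{second} is proved.

Together, \eqref{first} and \eqref{second} give $|x|\le C(|x|^2+1/\beta)$. Since $x\to0$, we conclude that $|x|=O(1/\beta)$. Then $d_i=O(1/\beta)$, and by \eqref{weights} all $w_i$ with $i\in I$ are bounded away from zero. In the limit along a subsequence, \eqref{bary} expresses $p$ as a convex combination of the $c_i$, $i\in I$, with strictly positive coefficients. Hence $p$ is a center.
\end{proof}

\subsubsection{The neighborhood of a center}\label{ssec:local}
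Let $p=0$ be a center, with $I$ and $R$ as above. Let $M$ be the linear span of the $c_i$, $i\in I$. From now on one and two primes denote the components in $M$ and in its orthogonal complement in $L$.

Substitute $x=R^2y/(2\beta)$ and put $U_i=R^{2\beta}u_i$. By \eqref{rho}, $U_i\to\zeta_ie^{\<c_i,y'\>}$ for $i\in I$. For $j\notin I$ the functions $U_j$ tend to zero exponentially fast on compact sets. The gradient of $V_\al|_L$ is a positive constant multiple of $\sum U_i(c_i-x)$. Multiplying the second component of this vector by $2\beta/R^2$, we obtain the map
$$F_\beta(y)=\Big(\sum_iU_i\,(c_i'-x'),\ \ \frac{2\beta}{R^2}\sum_{j\notin I}U_jc_j''-y''\sum_iU_i\Big).$$
As $\beta\to\infty$, it converges to
\begin{equation}\label{local}
F_\infty(y)=\big(\nabla\Phi(y'),\,-\Phi(y')\,y''\big),\qquad \Phi(y')=\sum_{i\in I}\zeta_ie^{\<c_i,y'\>}.
\end{equation}

The function $\Phi$ is positive and has positive definite Hessian on $M$. It is proper, because $0$ is an interior point of $P(p)$ in $M$. So $F_\infty$ has exactly one zero, and this zero is nondegenerate. By persistence, $V_\al|_L$ has a nondegenerate critical point at distance $O(1/\beta)$ from $p$.

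The diagonal blocks of the Hessian at this point are positive multiples of those of $DF_\beta$. The Hessian is therefore positive definite on $M$ and negative definite on its complement. Its index is $\dim L-\dim M$.

\subsubsection{Completing the proofs}
Suppose that two centers $p$, $q$ have the same set $I$ of nearest sites. Then $p-q$ is a linear combination of the vectors $c_i-c_j$, $i,j\in I$. It is also orthogonal to all of them, since $p$ and $q$ are both equidistant from the sites in $I$. So $p=q$. In particular, there are finitely many centers.

Suppose that for a sequence $\beta\to\infty$ there is a critical point other than those constructed in \S\ref{ssec:local}. By Lemma~\ref{lm:limit}, a subsequence converges to a center, and the corresponding points $y$ are bounded. They must converge to the only zero of $F_\infty$, which contradicts the uniqueness in the persistence statement. This proves Theorem~\ref{th:one}.

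To prove Theorem~\ref{th:bound} we may assume that the charges are positive, and take $L=\RR^n$. A center is not a site, so it has at least two nearest sites. It is determined by the set of these sites, which gives \eqref{opt}. For a regular simplex, the barycenter of every face of positive dimension is a center. \qed

\subsection{Proof of Theorem \ref{th:both}}

Consider critical points $x=x_\beta$ for a sequence $\beta\to\infty$. Passing to a subsequence, we may assume that $x$ converges or tends to infinity. We may also assume that the vector $\hat u=u/\max_i|u_i|$ converges to some $\bar u\ne0$. By \eqref{grad},
\begin{equation}\label{balance}
\sum_i\hat u_ia_i=x\sum_i\hat u_i .
\end{equation}

\subsubsection{Bounded critical points}
Let $x\to p$. Then $p$ is not a site, $\bar u$ is supported on $I=I(p)$, and $\sum\bar u_i(a_i-p)=0$. By (1) the sites in $I$ are affinely independent, so $\sum\bar u_i\ne0$. Hence $p$ lies in their affine span and is their circumcenter. Its barycentric coordinates are $\lambda_i=\bar u_i/\sum_j\bar u_j$. By (2) none of them vanishes. Since $u_i$ has the sign of $\zeta_i$, the point $p$ is a signed center.

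Take $p=0$ and use the notation of \S\ref{ssec:local} with $c_i=a_i$. The ratios $u_i/u_j$, $i,j\in I$, have finite nonzero limits. By \eqref{rho} this gives $\<a_i-a_j,x\>=O(1/\beta)$, that is, $x'=O(1/\beta)$. By \eqref{balance} the component $x''$ is exponentially small. So the rescaled points $y$ are bounded.

The convergence of $F_\beta$ to \eqref{local} does not depend on the signs of the charges. It remains to check that, at every signed center, $F_\infty$ has a unique zero and that this zero is nondegenerate. The only linear relation among the $a_i$, $i\in I$, is $\sum\lambda_ia_i=0$. Therefore $\nabla\Phi(y')=0$ means that
$$\zeta_ie^{\<a_i,y'\>}=t\lambda_i\qquad(i\in I)$$
for some $t\ne0$, necessarily of the common sign of the $\lambda_i\zeta_i$. The map $(y',\tau)\mapsto(\<a_i,y'\>-\tau)_{i\in I}$ is a linear isomorphism $M\times\RR\to\RR^I$. Taking logarithms, we find exactly one solution, and there $\Phi=t\ne0$.

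If $v$ is in the kernel of $\Hess\Phi$ at this solution, then $\sum\lambda_i\<a_i,v\>a_i=0$. So $\<a_i,v\>$ does not depend on $i$, and $v=0$. Thus every signed center attracts exactly one critical point, and this point is nondegenerate.

\subsubsection{Distant critical points}\label{ssec:far}
Make the inversion $y=2\beta x/|x|^2$, so that $x=2\beta y/|y|^2$, and now put
$$U_i=|x|^{2\beta}u_i=\zeta_i\Big(1-\frac{\<a_i,y\>}{\beta}+\frac{|a_i|^2|y|^2}{4\beta^2}\Big)^{-\beta}\longrightarrow\ \zeta_ie^{\<a_i,y\>}.$$
For $y\ne0$ consider the system
\begin{equation}\label{farbeta}
\sum_iU_i=\frac{\mu|y|^2}{2\beta},\qquad \sum_iU_ia_i=\mu y .
\end{equation}
Solving the first equation for $\mu$ turns the second into $\sum U_i(a_i-x)=0$. So the solutions of \eqref{farbeta} correspond to the critical points $x\neq0$, and nondegenerate solutions correspond to nondegenerate critical points. The system \eqref{farbeta} converges to \eqref{far}. By persistence, for any configuration, each nondegenerate solution of \eqref{far} with $y\ne0$ produces a nondegenerate critical point as in b).

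Conversely, let $x\to\infty$. We may assume that $x/|x|\to\nu$. By \eqref{balance}, $\sum\bar u_i=0$, and the vector $v=\sum\bar u_ia_i$ is a multiple of $\nu$. We claim that $y$ stays bounded.

Suppose instead that $|y|\to\infty$ along a subsequence. If $\<a_j,\nu\><\<a_i,\nu\>$, then $\rho_j-\rho_i\ge|x|/C$, and so $\beta\log(\rho_j/\rho_i)\ge|y|/C\to\infty$. Thus $\bar u$ is supported on the sites at which $\<\cdot,\nu\>$ is maximal. Together with $\sum\bar u_i=0$ this gives $\<v,\nu\>=0$, so $v=0$. We have found an affine dependence among sites lying in one hyperplane, which contradicts (1).

So a subsequence of the points $y$ converges. Its limit is a zero of $E$, because $\sum\bar u_i=0$. It is not the origin, because $E(0)\ne0$ by (3). The second equation of \eqref{farbeta} now shows that $\mu$ converges too, and the limit solves \eqref{far}. By the uniqueness in the persistence statement, $x$ is one of the points already constructed.

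Finally, apply the argument for boundedness to a sequence of solutions of \eqref{far}, with $\zeta_ie^{\<a_i,y\>}$ in place of $u_i$. It shows that the set of these solutions is compact. By (3) it is discrete, hence finite. \qed

\subsection{Proof of Theorem \ref{th:lower}.a and b}

The plan is as follows. We find three exponentials which, together with a negative definite quadratic form, have ten critical points rather than $2^3$. In an orthogonal sum of such blocks the numbers of terms add and the numbers of critical points multiply. We then obtain this sum as a limit of potentials in two ways.

\subsubsection{Three exponentials with ten critical points}

\begin{lemma}\label{lm:ten}
There are $A,\lambda>0$, $b>3/2$ and $c\in\RR$ such that the function
$$\Psi(t,s,z)=e^s\cosh t-\frac{t^2}2-\frac{s^2}8-s+\frac38\Big(Ae^{-\lambda z}-sz-\frac b2z^2+cz\Big)$$
has at least ten nondegenerate critical points.
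\end{lemma}

\begin{proof}
Write $\theta=(A,\lambda,b,c)$. The critical points are given by
\begin{gather}
e^s\sinh t=t,\qquad z=\frac83\Big(e^s\cosh t-1-\frac s4\Big),\label{curve}\\
s=g_\theta(z),\qquad\text{where}\quad g_\theta(z)=-A\lambda e^{-\lambda z}-bz+c .\notag
\end{gather}
The differentials of the two equations \eqref{curve} are independent except at $t=s=0$. Away from this point they define a smooth curve $\Gamma$, and the simple zeros of $s-g_\theta(z)$ on $\Gamma$ are nondegenerate critical points of $\Psi$. The curve consists of the part $t=0$ and of two branches $t>0$ and $t<0$, which are mirror images of each other.

\smallskip
\emph{The branches $t\ne0$.} Here $s=\log(t/\sinh t)$ and $e^s\cosh t=t\coth t$. With $p=t^2$ one has
$$s=-\frac p6+\frac{p^2}{180}-\frac{p^3}{2835}+O(p^4),\qquad t\coth t=1+\frac p3-\frac{p^2}{45}+\frac{2p^3}{945}+O(p^4),$$
and therefore
$$z=p-\frac{17}{270}p^2+\frac{10}{1701}p^3+O(p^4).$$
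Moreover, $z$ increases from $0$ to $\infty$ with $p$, with positive derivative. So on each branch $s=S(z)$, where $S$ is analytic near $[0,\infty)$, and substitution shows that
\begin{equation}\label{S}
S(z)=-\frac z6-\frac{2}{405}z^2+\frac{2}{382725}z^3+O(z^4).
\end{equation}

The derivatives of $g_\theta$ of orders $0,\dots,3$ at the origin are
$$c-A\lambda,\qquad A\lambda^2-b,\qquad -A\lambda^3,\qquad A\lambda^4 .$$
They are local coordinates on the space of parameters. They agree with the derivatives of \eqref{S} at the point $\theta_0$ given by
$$\lambda=\frac1{315},\qquad A\lambda^2=\frac{28}9,\qquad b=\frac{59}{18},\qquad c=A\lambda .$$
Note that $A>0$ and $b>3/2$. All parameters below are chosen close to $\theta_0$. As $z\to\infty$ we have $S(z)/z\to-3/10$ and $g_\theta(z)/z\to-b$. Hence $S-g_\theta$ is never identically zero.

Take small nodes $0<z_1<\dots<z_4$. As they tend to zero, the four Newton divided differences of $S-g_\theta$ converge, in $C^1$ as functions of $\theta$, to its first four Taylor coefficients. By persistence they have a common nondegenerate zero $\theta_1$ near $\theta_0$. Equivalently, the four values $(S-g_\theta)(z_j)$ vanish at $\theta_1$ and are local coordinates there.

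Choose $z_j'$ very close to $z_j$ with $(S-g_{\theta_1})(z_j')\ne0$. Then move $\theta$ slightly, so that the values at $z_j$ and $z_j'$ have opposite signs for each $j$. Now $S-g_\theta$ changes sign at least four times on $(0,\infty)$.

\smallskip
\emph{The part $t=0$.} Here $z=z(s)=\frac83(e^s-1-s/4)$, and we need the zeros of $f_\theta(s)=s-g_\theta(z(s))$. One has $f_{\theta_0}(0)=0$ and $f_{\theta_0}'(0)=4/3$. So $f_\theta$ takes a negative value for all $\theta$ near $\theta_0$. Clearly $f_\theta\to+\infty$ as $s\to+\infty$. As $s\to-\infty$ we have $f_\theta(s)\sim(1-2b/3)s\to+\infty$. Thus $f_\theta$ changes sign at least twice.

\smallskip
The parameter $c$ enters both $S-g_\theta$ and $f_\theta$ additively. By Sard's theorem, an arbitrarily small change of $c$ makes all their zeros simple and ensures that $f_\theta(0)\ne0$. The sign changes survive, and we obtain at least $2\cdot4+2$ nondegenerate critical points.
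\end{proof}

The inequality $b>3/2$ says precisely that the quadratic form
$$\frac{t^2}2+\frac{s^2}8+\frac38sz+\frac{3b}{16}z^2$$
is positive definite. The exponentials $e^{s+t}$, $e^{s-t}$ and $e^{-\lambda z}$ enter $\Psi$ with positive coefficients. Add $k$ copies of $\Psi$ in separate variables, make an affine change of coordinates and drop a constant. We get a function
\begin{equation}\label{Psik}
\Psi_k(y)=\Sigma(y)-2|y|^2,\qquad \Sigma(y)=\sum_{i=1}^{3k}q_ie^{\<\omega_i,y\>},\qquad y\in\RR^{3k},
\end{equation}
with $q_i>0$ and linearly independent $\omega_i$, which has at least $10^k$ nondegenerate critical points. Replacing $\Psi_k(y)$ by $K^2\Psi_k(y/K)$ with $K$ large, we may assume that all $|\omega_i|<2$.

\subsubsection{Unit charges}
Write $\RR^{l-1}=\RR\times\RR^{3k}$, and let $e_0=(1,0)$. Consider the unit vectors
$$b_i=\Big(\sqrt{1-|\omega_i|^2/4},\ \omega_i/2\Big).$$
Place unit charges at $e_0$, at $-e_0$ and at the points $a_i=(\al/q_i)^{1/(2\al)}b_i$. Then $|a_i|^{-2\al}=q_i/\al$, and $a_i\to b_i$ as $\al\to\infty$.

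Substitute $x=(\al^{-3/2}y_0,\ \al^{-1}y)$. Uniformly on compact sets,
\begin{gather*}
|x-e_0|^{-2\al}+|x+e_0|^{-2\al}=2+\frac{4y_0^2-2|y|^2}{\al}+o\Big(\frac1\al\Big),\\
\al\,|x-a_i|^{-2\al}=q_i\Big(1-\frac{2\<a_i,x\>-|x|^2}{|a_i|^2}\Big)^{-\al}\longrightarrow\ q_ie^{\<\omega_i,y\>}.
\end{gather*}
Hence $\al(V_\al-2)\to4y_0^2+\Psi_k(y)$, and part a) follows by persistence.

\subsubsection{One negative charge}
Fix a small $\ep>0$ and put $T=1/(4\ep)$. Place the charge $-1$ at the origin, the charge $e^{-T}$ at $e_0$, and the charges $\ep q_i$ at the points $(0,\omega_i)$. For this configuration
$$E(y_0,y)=e^{y_0-T}+\ep\Sigma(y)-1 .$$
So $E=0$ is the graph $y_0=T+\log(1-\ep\Sigma(y))$. On this graph
$$y_0^2+|y|^2-T^2\longrightarrow-\tfrac12\Psi_k(y)\qquad(\ep\to0).$$
Thus for small $\ep$ the squared distance from the origin has at least $10^k$ nondegenerate critical points $Y=(y_0,y)\ne0$ on $E=0$.

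At each of them $\nabla E=\mu Y$ with $\mu\ne0$, and the form $\Hess E-\mu\,\mathrm{Id}$ is nondegenerate on $Y^\perp$. This means that $(Y,\mu)$ is a nondegenerate solution of \eqref{far}. By the first paragraph of \S\ref{ssec:far}, each of these solutions gives a nondegenerate critical point of $V_\al$ for all large $\al$. \qed

\subsection{Proof of Theorem \ref{th:lower}.c}

Put $m=l-1$, so that $m$ is odd and $m\ne2\beta$. Let $\mathbf 1=(1,\dots,1)\in\RR^m$, and let $H$ be the hyperplane orthogonal to $\mathbf 1$. For a small $\ep>0$ set $u_0=2\beta-m+\ep$. Place unit charges at the $m$ standard basis vectors, and the charge $u_0|a_0|^{2\beta}$ at the point $a_0=-\mathbf 1/u_0$.

The potential of a charge $u|a|^{2\beta}$ located at $a$ equals, up to a constant and terms of order four,
$$\al u\Big(2\<a,x\>-|x|^2+2\beta\frac{\<a,x\>^2}{|a|^2}-2\beta\frac{\<a,x\>|x|^2}{|a|^2}+\gamma\frac{\<a,x\>^3}{|a|^4}\Big),\qquad\gamma=\frac43\beta(\beta+1).$$
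In the sum over our charges the linear terms cancel, and
$$\frac{V_\al(x)-V_\al(0)}\al=-\ep|x|^2+\frac{2\beta u_0}m\<\mathbf 1,x\>^2+C_\ep(x)+O(|x|^4).$$
Here $C_\ep$ is a cubic form with bounded coefficients which equals $\gamma\sum x_j^3$ on $H$, and the remainder is uniform in $\ep$. Substitute $x=\ep y+\ep^{3/2}s\mathbf 1$ with $y\in H$, and divide by $\ep^3$. As $\ep\to0$ we obtain
$$2\beta(2\beta-m)m\,s^2+\gamma\sum_jy_j^3-|y|^2 .$$

The coefficient of $s^2$ is nonzero. After a rescaling, it remains to count the critical points of $\frac13\sum y_j^3-\frac12|y|^2$ on $H$. These are the points of $H$ at which $y_j^2-y_j$ does not depend on $j$, namely
$$y_j=\frac12+\tau\sigma_j,\qquad \sigma\in\{\pm1\}^m,\qquad \tau=-\frac m{2\sum_j\sigma_j}.$$
The denominator does not vanish because $m$ is odd. Two sign vectors give the same point exactly when they are equal or opposite, so there are $2^{m-1}$ points. At each of them the Hessian is the restriction of $2\tau\sum\sigma_jv_j^2$ to $H$. It is nondegenerate, again because $\sum\sigma_j\ne0$.

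By persistence, $V_\al$ has at least $2^{l-2}$ nondegenerate critical points for small $\ep$. Since $u_0\ne-m$, the sites affinely span $\RR^m$. So \eqref{grad} is a submersion in the charges, and by Sard's theorem a small change of the charges makes the whole configuration nondegenerate. \qed

\section{Remarks and problems}\label{sec:rems}

{\it Remark 1.} For rational exponents the exponential order in Theorem~\ref{th:lower}.c is the right one, by a B\'ezout count in the spirit of \cite{Zo,EFO}. It suffices to consider $n\le l-1$, see \cite[\S2.1]{GNS}. If $\beta=p/q$, the nondegenerate critical points give nondegenerate solutions of the system $u_i^q\rho_i^p=\zeta_i^q$, $\sum u_i(a_i-x)=0$. Hence $N_l(n,\al)\le2^{l-1}(2p+q)^l$. Is there a bound $C^l$ with $C$ independent of $\al$? By Theorem~\ref{th:lower}.a one would need $C\ge10^{1/3}$.

\medskip
{\it Remark 2.} Theorem~\ref{th:lower}.a shows that the threshold $\al_0$ in Theorem~\ref{th:bound} must depend on the sites. It must depend on the charges as well. Indeed, the same proof works with the fixed sites $\pm e_0$, $b_i$ carrying the charges $1$, $1$, $q_i/\al$. Our proof gives no explicit value of $\al_0$, and it would be useful to have one.

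\medskip
{\it Remark 3.} What is the least number of positive charges which can have more than $2^l-l-1$ equilibria for some $\al$? By \cite{MC} and Theorem~\ref{th:lower}.a it lies between $4$ and $23$. Can this happen for the Coulomb exponent $\al=1/2$?

\end{document}
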